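\documentclass[aps,pre,onecolumn,showpacs,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Divergent Series but Global Scaling Variables:\\
In What Sense Is Dyson's Hierarchical Model Solvable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation of state of Dyson's hierarchical model determines
its local measure, in every dimension $D>0$ and at every temperature, for all
even measures which are bounded or of Lee-Yang type. On the Lee-Yang class,
the renormalization group transformation is globally topologically conjugate
to a linear dilation, and Wegner's scaling variables are complete coordinates
on the whole high-temperature phase. On the other hand, the series which
expresses the measure in terms of these variables has zero radius of
convergence, even though all its small denominators cancel.
\end{abstract}
\pacs{05.50.+q, 11.10.Hi, 64.60.Ak, 75.40.Cx}
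\maketitle

Solving a Hamiltonian system with action-angle variables involves three
steps. One constructs the new variables as formal series, which small
denominators may prevent. One then shows that there are actual functions
behind the series. Finally, one checks that these functions are complete, so
that the original state can be recovered from them. It has been known since
Poincar\'e that success in the first step does not guarantee the others.

This letter treats the three steps for the renormalization group (RG) flows
of Dyson's hierarchical model \cite{dyson,baker}. The new variables are those
of Wegner \cite{wegner}, taken at the high-temperature (HT) fixed point. We
show that they exist and are complete up to the critical temperature, and
that the linearization extends to the critical surface and beyond it. We also
show that the series for the inverse change of variables diverges, so that a
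nonperturbative argument is needed.

The problem was posed by Meurice \cite{m00}. He observed numerically, for
$D=3$, that numerators vanish together with denominators. He conjectured that
this always happens and proposed the resulting series as a solution of the
model. Meurice and Niermann \cite{mn} related the scaling variables to the
derivatives of the free energy and studied convergence numerically. Meurice
\cite{m04,review} then checked the cancellations through order seven for
arbitrary $D$. He also gave an argument for all orders, assuming that the
infinite volume limits exist near the fixed point and that the scaling
variables can be varied independently there. The explanation of the
cancellations and the role of the free energy are due to these works. They
proceed order by order, and leave convergence and completeness open. The
rigorous constructions of scaling variables known to us \cite{ce,acg} are
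local and concern the non-trivial fixed point. The RG flow of Lee-Yang
measures was studied by Kozitsky and Wo{\l}owski \cite{koz,kw}. We have not
found the uniqueness theorem below, which is our main result, in the
literature.

We use the notation of Ref.~\cite{m00}. Let $c=2^{1-2/D}$ with $D>0$, so that
$0<c<2$. The temperature is absorbed in the local measure $\mu$, whose
Fourier transform is $R_0$. The RG transformation ${\cal T}$ acts on
$R_n(k)=1+\sum_{l\ge1}a_{n,l}k^{2l}$ by
\begin{equation}
R_{n+1}(k)=C_{n+1}\,e^{-\frac12\partial_k^2}
\left[R_n(\sqrt c\,k/2)\right]^2 .
\label{rec}
\end{equation}
At the HT fixed point $R=1$ the eigenvalues are $\lambda_l=2(c/4)^l$. We call
$h_l$ the coordinates along the eigenvectors. Scaling variables are required
to transform exactly as $y_l\to\lambda_ly_l$. In the expansion of
$h_l({\bf y})$, the coefficient of $\prod_my_m^{i_m}$ is a numerator, built
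from terms of lower degree, divided by $\prod_m\lambda_m^{i_m}-\lambda_l$.

All our measures are even probability measures with
$\int e^{s\phi^2}d\mu<\infty$ for every $s$. Let ${\cal B}$ consist of those
with compact support, and let the Lee-Yang class ${\cal L}$ consist of those
for which $R_0$ has only real zeros. Both classes are invariant under
${\cal T}$. The class ${\cal L}$ contains the Ising measure and the quartic
Landau-Ginzburg measures \cite{sg} at all temperatures. For a real magnetic
field $J$, define
\begin{equation}
F_\mu(J)=\lim_{n\to\infty}2^{-n}\ln R_n\!\left(-i(4/c)^{n/2}J\right).
\label{defF}
\end{equation}
The derivative $F_\mu'$ is the magnetization, that is, the equation of state.
We will see that the limit exists. Shifting $n$ by one then gives the linear
law
\begin{equation}
F_{{\cal T}\mu}(J)=2F_\mu(\sqrt c\,J/2).
\label{lin}
\end{equation}
This law is elementary. The question is whether the limit (\ref{defF}) loses
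information. We prove the following for every $D>0$.

\medskip\noindent
{\bf (A)} {\it If $\mu,\tilde\mu\in{\cal L}\cup{\cal B}$ and
$F_\mu=F_{\tilde\mu}$, then $\mu=\tilde\mu$.}

\medskip\noindent
{\bf (B)} {\it Let $\mu_j,\mu\in{\cal L}$. The Fourier transforms of the
$\mu_j$ converge to that of $\mu$, locally uniformly in the complex plane, if
and only if $F_{\mu_j}\to F_\mu$ pointwise.}

\medskip\noindent
{\bf (C)} {\it Call HT phase the set of $\mu\in{\cal L}$ with $a_{n,1}\to0$.
It is also the set where the susceptibility stays bounded as $n\to\infty$.
On this set $F_\mu$ is analytic at zero, $F_\mu(ik)=\sum_{l\ge1}y_lk^{2l}$.
The map $\mu\mapsto(y_1,y_2,\dots)$ is one-to-one, and
$y_l({\cal T}\mu)=\lambda_ly_l(\mu)$.}

\medskip\noindent
{\bf (D)} {\it Every zero denominator has a zero numerator, whatever values
are given to the earlier undetermined coefficients. Exactly one formal
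solution is continuous in $D$. For this solution, none of the series
$a_l(y_1,y_2,0,\dots)$ converges in a neighborhood of the origin.}
\medskip

We begin by writing the whole flow as one partial differential equation. The
device is familiar for mean field models \cite{bbd}, and a related
interpolation appears in Ref.~\cite{kw}. Put
\[
\tau_n=\sum_{j=1}^n(c/2)^j,\qquad \tau=\tau_\infty=\frac c{2-c},\qquad
\nu(t)=2^{-n}\quad\hbox{for }\tau_{n-1}<t\le\tau_n .
\]
Note that $\sigma\equiv\int_0^\tau\nu\,dt=c/(4-c)<1$. For $t$ in the $n$th
interval, take $2^n$ sites arranged in nested blocks of sizes
$2,4,\dots,2^n$, and set
\begin{equation}
W(t,J)=2^{-n}\ln\int\prod_xd\mu(\phi_x)\,
\exp\Big(\frac12\sum_{x,x'}K_{xx'}\phi_x\phi_{x'}+J\sum_x\phi_x\Big).
\label{defW}
\end{equation}
A block of size $2^j$ containing both $x$ and $x'$ contributes $(c/4)^j$ to
$K_{xx'}$ if $j<n$, and $2^{-n}(t-\tau_{n-1})$ if $j=n$. All the sites are
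equivalent, and $\sum_{x'}K_{xx'}=t$. The function $W$ is continuous in $t$
and starts from $W(0,J)=\ln Z(J)$, where $Z(J)=\int e^{J\phi}d\mu$. On each
interval, $e^{W/\nu}$ solves the heat equation with coefficient $\nu/2$.
With primes for $J$ derivatives and $M=W'$, this gives
\begin{equation}
\partial_tW=\tfrac12M^2+\tfrac12\nu W'',\qquad
\ln R_n(k)=2^n\left[W\big(\tau_n,i(c/4)^{n/2}k\big)-W(\tau_n,0)\right].
\label{hj}
\end{equation}

For real $J$, $W$ is even and convex, and hence nondecreasing in $t$. From
$2\phi_x\phi_{x'}\le\phi_x^2+\phi_{x'}^2$ we get
\begin{equation}
0\le\ln Z(J)\le W(t,J)\le U(J)\equiv\ln\int e^{J\phi+\tau\phi^2/2}d\mu .
\label{bound}
\end{equation}
Here $U=o(J^2)$ at large $J$, because
$J\phi\le\epsilon J^2+\phi^2/4\epsilon$. Thus $W$ has a finite limit at
$t=\tau$, and $F_\mu(J)=W(\tau,J)-W(\tau,0)$.

We need three standard facts about the ferromagnet (\ref{defW}). Increasing
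functions of the spins have nonnegative covariance (the FKG inequality
\cite{fkg}). For $J\ge0$, the covariance of $\phi_x$ and
$\phi_{x'}\phi_{x''}$ is nonnegative (the Griffiths inequality
\cite{ginibre}). For $\mu\in{\cal L}$, the partition function vanishes only
at imaginary points $J=\pm i\theta_j(t)$ \cite{ly}, and \cite{newman}
\begin{equation}
W(t,J)-W(t,0)=\nu\sum_j\ln(1+J^2/\theta_j^2),\qquad
\sum_j\theta_j^{-2}<\infty .
\label{prod}
\end{equation}
The additional term proportional to $J^2$ allowed in Ref.~\cite{newman} is
excluded by Eq.~(\ref{bound}).

We also use a classical vanishing criterion. Let $g$ be bounded and
continuous for ${\rm Re}\,z\ge0$ and analytic for ${\rm Re}\,z>0$. {\it If $g$
decays faster than every exponential along the positive axis, then $g=0$.}
Indeed, the Phragm\'en-Lindel\"of principle, applied first in the two
quadrants and then in the half-plane, gives $|e^{sz}g(z)|\le\sup|g|$ for
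every $s>0$.

We now prove (A). Suppose that $F_\mu=F_{\tilde\mu}$. Let
$\kappa=W(\tau,0)-\tilde W(\tau,0)$ and $u=W-\tilde W-\kappa$. Then
\begin{equation}
\partial_tu=\tfrac12\nu u''+bu',\qquad b=\tfrac12(M+\tilde M),\qquad
u(\tau,J)=0 .
\label{diff}
\end{equation}
This is a backward uniqueness problem with two obstacles. The diffusion
coefficient vanishes at the final time while the drift does not. Moreover, in
an ordered phase the drift develops a jump. We therefore work at large $J$,
and first show that $u$ decays very fast there. This order of argument is
borrowed from the uniformly parabolic theory of Ref.~\cite{ess}.

Consider first $\mu,\tilde\mu\in{\cal L}$. For $J=re^{i\alpha}$ with
$|\alpha|<\pi/2$, the real part of $e^{-i\alpha}(J^2+\theta^2)$ is
$(r^2+\theta^2)\cos\alpha$. Equation (\ref{prod}) then gives
$|M(t,J)|\le M(t,r)/\cos\alpha$. Using convexity, and integrating along rays,
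we obtain
\begin{equation}
|M(t,J)|\le\frac{U(2r)}{r\cos\alpha},\qquad
|W(t,J)|\le\frac{U(r)}{\cos\alpha}.
\label{sector}
\end{equation}
By Vitali's theorem, $F_\mu$ is analytic for ${\rm Re}\,J>0$, and
$u(t,\cdot)\to0$ locally uniformly there as $t\to\tau$. In the sector
$|\arg J|\le\pi/3$ we have $|u|\le C(1+|J|^2)$ and $b=o(|J|)$, uniformly in
$t$.

The disc $\Delta=\{|J-r|\le r/2\}$ lies inside this sector. For large $r$ we
have $\tau|b|\le r/4$ on $\Delta$. By Cauchy's estimate, $b$ is Lipschitz
there, uniformly in $t$. Let $B_t$ be a real Brownian motion, and define the
complex process
\[
dX_t=-b(t,X_t)\,dt+i\sqrt{\nu(t)}\,dB_t,\qquad X_0=r,
\]
stopped at the boundary of $\Delta$. The noise is imaginary, so that
$(dX)^2=-\nu\,dt$. Since $u$ is analytic in $J$, It\^o's formula gives for
$u(t,X_t)$ the drift $\partial_tu-bu'-\frac12\nu u''=0$. Stopped at the
boundary, it is a bounded martingale. To reach the boundary,
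$|\int\sqrt\nu\,dB|$ must reach $r/4$. The total variance is $\sigma<1$, so
this has probability at most $2e^{-r^2/32}$. Taking expectations,
\begin{equation}
|u(0,r)|\le\max_{J\in\Delta}|u(t,J)|+Cr^2e^{-r^2/32}\qquad(t<\tau).
\label{gauss}
\end{equation}
The first term tends to zero as $t\to\tau$. The function
$g(z)=u(0,z^{2/3})/(1+z)^2$ is bounded for ${\rm Re}\,z\ge0$, and by
Eq.~(\ref{gauss}) it is $O(e^{-z^{4/3}/32})$ on the positive axis. Hence
$g=0$. Setting $J=0$ gives $\kappa=0$. Therefore $Z=\tilde Z$ and
$\mu=\tilde\mu$.

We turn to bounded spins, where we do not know the location of the zeros. By
Eq.~(\ref{bound}), $A=\lim_{J\to\infty}F_\mu(J)/J$ is the upper end of the
support of $\mu$, finite or not. If one of the two measures is in ${\cal B}$,
both are, with the same $A$. Since $U\le\ln Z+\tau A^2/2$, we have
$|u|\le\tau A^2/2$, and clearly $|u'|\le2A$. For $J>0$, convexity gives
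\[
A\ge M(t,J)\ge[\ln Z(J)-U(0)]/J ,
\]
so that $b\to A$ as $J\to\infty$, uniformly in $t$.

We also need a bound on $M'$, which follows from an argument of Dobrushin's
type. Let $J_x=J+\sum_{x'\ne x}K_{xx'}\phi_{x'}\ge J-\tau A$. Let
$\bar\phi(J_x)$ be the mean of $\phi_x$ given the other spins. Its derivative
is a variance. As $K_{xx}<1$,
\[
0\le\bar\phi'(s)\le\frac{e^{A^2/2}}{Z(s)}\int(A-\phi)^2e^{s\phi}d\mu
\longrightarrow0\qquad(s\to\infty).
\]
For $J$ large, independently of $t$, we thus have
$\bar\phi'(s)\le\epsilon\equiv1/(1+\tau)$ for all $s\ge J-\tau A$. Then
$\epsilon J_x-\bar\phi(J_x)$ is increasing in the spins. Differentiate
$M=\langle\bar\phi(J_x)\rangle$ and apply the FKG inequality with
$\Phi=\sum_x\phi_x$:
\[
M'=\langle\bar\phi'(J_x)\rangle+{\rm Cov}(\bar\phi(J_x),\Phi)
\le\epsilon+\epsilon\,{\rm Cov}(J_x,\Phi)\le\epsilon+\epsilon\tau M' .
\]
Hence $0\le M'\le1$ at large $J$, and likewise for $\tilde M'$.

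We can now use a weighted form of the logarithmic convexity method \cite{an}.
Regard $u$ as a function of $t$ and $\xi=J+At$, which replaces $b$ by $b-A$
in Eq.~(\ref{diff}). Fix $\omega\ge1$. Choose $\xi_0$ such that, for
$\xi\ge\xi_0$ and all $t$,
\[
\omega|b-A|\le1,\qquad |b'|\le1,\qquad |u''|\le1 .
\]
Let $\eta$ be a smooth cutoff, equal to $0$ below $\xi_0$ and to $1$ above
$\xi_0+1$. Choose a smooth $\rho_0$ with $\rho_0(s)=\omega s$ for $s\le0$,
$\rho_0'(s)=-1$ for large $s$, $|\rho_0'|\le\omega$ and $|\rho_0''|\le1$. For
$L>\xi_0+2$, put $\rho(\xi)=\omega L+\rho_0(\xi-L)$ and $w=\eta e^\rho u$.
Then
\begin{equation}
\partial_tw=\tfrac12\nu(w''+Qw)+Vw'+Pw+f ,
\end{equation}
where
\begin{gather*}
Q=\rho'^2-\rho'',\qquad V=b-A-\nu\rho',\qquad P=-(b-A)\rho',\\
f=-e^\rho\left[\nu\eta'u'+\tfrac12\nu\eta''u+(b-A)\eta'u\right].
\end{gather*}
In this argument, constants $C$ may depend on $\omega$ but not on $L$ or $t$,
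and norms are those of $L^2(d\xi)$. For $\xi\ge\xi_0$ we have $|P|\le1$,
$|V'|\le2$ and $|Q|+|P'|\le C$. The source $f$ is supported in
$[\xi_0,\xi_0+1]$, where $\rho=\omega\xi$. Hence $\|f\|,\|f'\|\le\Lambda$ for
some $\Lambda\ge1$ independent of $L$ and $t$.

Set $H=\Lambda^2+\|w\|^2$ and $N=\|w'\|^2/H$. For $t<\tau$, $w$ and its
derivatives decay exponentially, and integration by parts yields
\begin{align*}
\dot H&=-\nu\|w'\|^2+\nu\!\int\! Qw^2+\int(2P-V')w^2+2\!\int\! fw,\\
\frac d{dt}\|w'\|^2&=-\nu\|w''\|^2-\nu\!\int\! Qww''+\int(2P+V')w'^2
+2\!\int(P'w+f')w' .
\end{align*}
Let $\zeta=w''+Nw$. Since $N\|w\|^2\le\|w'\|^2$, we have
$\|\zeta\|^2\le\|w''\|^2-N\|w'\|^2$. In
$H\dot N=\frac d{dt}\|w'\|^2-N\dot H$, the terms with an explicit factor
$\nu$ are therefore at most
\[
\nu\left(-\|\zeta\|^2+\|Qw\|\,\|\zeta\|\right)\le\tfrac14\nu\|Qw\|^2\le CH .
\]
The two terms with $2P\pm V'$ contribute at most $4NH$ each. The term with
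$fw$ contributes at most $NH$, because $2\|f\|\,\|w\|\le H$. The last term
contributes at most $NH+CH$. Consequently
\begin{equation}
\dot N\le10N+C,\qquad\Big|\frac d{dt}\ln H+\nu N\Big|\le C .
\label{freq}
\end{equation}
It is essential that the coefficient $10$ does not depend on $\omega$.

The first inequality gives $\int_{\tau_1}^\tau\nu N\,dt\le e^{10\tau}N(s)+C$
for all $s\le\tau_1$. Averaging over $s$, with
$\int_0^{\tau_1}\nu\,ds=c/4$, we get
\[
\int_{\tau_1}^\tau\nu N\,dt\le G\int_0^{\tau_1}\nu N\,dt+C,\qquad
G=4e^{10\tau}/c .
\]
By dominated convergence, $H\to\Lambda^2$ as $t\to\tau$. The second
inequality in Eq.~(\ref{freq}) then gives
$(1+G)\ln H(\tau_1)\le G\ln H(0)+C$. Now $H(0)\le Ce^{2\omega L}$, while
$\eta e^\rho\ge e^{\omega(L-1)}$ on $[L-1,L]$. It follows that
\begin{equation}
\int_{L-1}^Lu(\tau_1,\xi)^2d\xi\le Ce^{-2\omega L/(1+G)} .
\end{equation}
As $\omega$ is arbitrary and $u'$ is bounded, $u(\tau_1,\cdot)$ decays faster
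than every exponential. Returning to the variable $J$, the vanishing
criterion applies to
\[
g(J)=e^{-2AJ}\left[e^{2W(\tau_1,J)}-e^{2\kappa}e^{2\tilde W(\tau_1,J)}\right],
\]
because the bracket is the Laplace transform of the signed measure
$e^{c\phi^2/8}(\mu*\mu-e^{2\kappa}\tilde\mu*\tilde\mu)$ on $[-2A,2A]$. This
measure must vanish. Thus $\kappa=0$ and $Z^2=\tilde Z^2$, which completes
the proof of (A).

Statement (B) follows by compactness. Suppose first that $Z_j\to Z$ locally
uniformly. By Eq.~(\ref{prod}), $J^{-2}\ln Z_j(J)$ is nonincreasing for
$J>0$. Since $\ln Z=o(J^2)$, for each $\epsilon>0$ we have
$Z_j(J)\le C_\epsilon e^{\epsilon J^2}$ for all $j$ and real $J$. The moment
$\int e^{s\phi^2}d\mu_j$ is a Gaussian average of $Z_j$, so it is bounded in
$j$ for each $s$. Hence $U_j(J)$ is bounded in $j$, and by uniform
integrability $W_j(\tau_n,J)\to W(\tau_n,J)$ for each $n$. For $J>0$,
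Eq.~(\ref{prod}) also gives $M_j'\le M_j/J$. Equations (\ref{hj}) and
(\ref{sector}) then bound $\partial_tW_j(t,J)$ uniformly in $j$ and $t$.
Therefore $W_j(\tau,J)\to W(\tau,J)$ for $J\ne0$, and by convexity also for
$J=0$. This shows that $F_{\mu_j}\to F_\mu$.

Conversely, suppose that $F_{\mu_j}\to F_\mu$. By the Griffiths inequality,
$M_j(t,J)$ is nondecreasing in $t$ for $J\ge0$, so that
$\ln Z_j\le F_{\mu_j}$. The $\mu_j$ are thus tight and the $Z_j$ form a
normal family. Any limit point $\mu_\infty$ has
$\ln Z_\infty\le F_\mu=o(J^2)$, and $Z_\infty$ has only imaginary zeros by
Hurwitz's theorem. Hence $\mu_\infty\in{\cal L}$. The previous paragraph
gives $F_{\mu_\infty}=F_\mu$, and (A) gives $\mu_\infty=\mu$. This proves
(B).

We next construct the scaling variables. Write
$W(t,ik)-W(t,0)=\sum_{l\ge1}v_l(t)k^{2l}$. Equation (\ref{hj}) becomes
\begin{equation}
-\dot v_l=\nu(l+1)(2l+1)v_{l+1}+2\sum_{i+j=l+1}ij\,v_iv_j,\qquad
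\ln R_n(k)=\sum_l\lambda_l^nv_l(\tau_n)k^{2l}.
\label{ode}
\end{equation}
The finite volume susceptibility is
$\chi_n=-2v_1(\tau_n)=-2a_{n,1}(2/c)^n$. If it is bounded, then
$a_{n,1}\to0$. Now assume only that $\mu\in{\cal L}$ and that, for one value
of $n$,
\begin{equation}
(\tau-\tau_n)\chi_n=2\tau|a_{n,1}|<1 .
\label{crit}
\end{equation}
By Eq.~(\ref{prod}), all the $v_l$ are nonpositive. The term with $\nu$ can
thus be dropped in an upper bound:
$d|v_l|/dt\le2\sum_{i+j=l+1}ij|v_i||v_j|$. We use a Hamilton-Jacobi majorant,
as in Ref.~\cite{bk}. Let $g_l$ solve the corresponding equalities, with
$g_l(\tau_n)=|v_l(\tau_n)|$. The system is triangular, and induction on $l$
gives $|v_l|\le g_l$. The series
$\Gamma=\sum_l2l\,g_l(\tau_n+s)k^{2l-1}$ obeys
$\partial_s\Gamma=\Gamma\partial_k\Gamma$, whose solution is
\[
\Gamma=\Gamma_0(k+s\Gamma),\qquad \Gamma_0(0)=0,\qquad\Gamma_0'(0)=\chi_n .
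\]
The initial function $\Gamma_0$ is analytic at zero. By Eq.~(\ref{crit}) and
the implicit function theorem, so is $\Gamma$ for $0\le s\le\tau-\tau_n$. The
$g_l$ are nondecreasing, so $|v_l(t)|\le g_l(\tau)\le C^l$ on
$[\tau_n,\tau)$. By Eq.~(\ref{ode}), each $\dot v_l$ is then bounded. The
limits $y_l=v_l(\tau)$ exist, and
\begin{equation}
v_l(\tau_m)=y_l+O\big((c/2)^m\big).
\end{equation}
In particular the susceptibility is bounded, and $F_\mu(ik)=\sum y_lk^{2l}$
near zero. Since $F_\mu$ is even and analytic for ${\rm Re}\,J>0$, the $y_l$
determine it everywhere. By (A) they determine $\mu$. Their transformation
law is Eq.~(\ref{lin}). This proves (C).

It remains to discuss the series. Integrating Eq.~(\ref{ode}) from the final
time gives
\begin{equation}
v_l(t)=y_l+\int_t^\tau ds\Big[\nu(s)(l+1)(2l+1)v_{l+1}(s)
+2\sum_{i+j=l+1}ij\,v_i(s)v_j(s)\Big].
\label{int}
\end{equation}
Treat $y_l$ as an indeterminate of weight $l$, its order in the HT expansion.
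We consider series whose $l$th component has weight at least $l$. The part of
$v_l$ of weight $l+e$ is determined by parts with smaller $e$. Iteration thus
gives a unique formal solution $v_l(t;{\bf y})$, and no division occurs. Its
coefficients are nonnegative and continuous in $c$.

The substitution $t\to c(1+t)/2$ sends $\tau_n$ to $\tau_{n+1}$ and halves
$\nu$. Also $\lambda_{l+1}=(c/4)\lambda_l$, and
$\lambda_i\lambda_j=(c/2)\lambda_l$ for $i+j=l+1$. By uniqueness,
\[
\lambda_lv_l\big(c(1+t)/2;{\bf y}\big)=v_l(t;\lambda{\bf y}).
\]
Setting $t=0$ and using Eq.~(\ref{ode}), we see that the RG step (\ref{rec})
maps
\begin{equation}
R(k;{\bf y})=\exp\sum_lv_l(0;{\bf y})k^{2l}=1+\sum_la_l({\bf y})k^{2l}
\label{sol}
\end{equation}
to $R(k;\lambda{\bf y})$. The linear part of ${\bf a}({\bf y})$ is then the
triangular matrix of eigenvectors with unit diagonal. Removing it gives a
solution ${\bf h}({\bf y})={\bf y}+\dots$ to all orders. For irrational $D$
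no denominator vanishes and this solution is the only one, so it is the only
one continuous in $D$. For example, the coefficient of $y_1^2$ in $h_1$ is
$2\tau-3\sigma$, and that of $y_2^2$ in $h_3$ is $8(\tau-\sigma)$. Both agree
with Table I of Ref.~\cite{m04}.

The variables of (C) realize these formal ones. If the spins of
$\mu\in{\cal L}$ are multiplied by $\sqrt\beta$, then Eq.~(\ref{crit}) holds
with $n=0$ for small $\beta$. The majorant becomes $\beta^lg_l(\beta t)$, so
$v_l=O(\beta^l)$ uniformly in $t$. Iterating Eq.~(\ref{int}) then shows that
each $a_l({\bf y})$, truncated at weight $p$, has an error $O(\beta^{p+1})$.

Now let $\tilde{\bf h}$ solve the conjugacy equation through degree $d-1$,
with any choice of the undetermined coefficients. The truncation $\Pi$ of
${\bf h}^{-1}\circ\tilde{\bf h}$ at degree $d-1$ commutes with
${\bf y}\to\lambda{\bf y}$. Hence ${\bf h}\circ\Pi$ is an exact solution
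which agrees with $\tilde{\bf h}$ through degree $d-1$. The two have the same
numerators in degree $d$, and these must vanish when the denominators do.
This proves the conjecture of Ref.~\cite{m00} without the assumptions of
Ref.~\cite{m04}.

Positivity also settles convergence, since any subset of the terms of
Eq.~(\ref{int}) gives a lower bound on the coefficients. On $[\tau_1,\tau]$,
keep $y_2$ in $v_2$ and the term $4jv_2v_j$ in the equation for $v_{j+1}$,
$j\ge2$. By induction, the coefficient of $y_2^j$ in $v_{j+1}(t)$ is at least
$[4(\tau-t)]^{j-1}$, which equals $(2c\tau)^{j-1}$ at $t=\tau_1$. On
$[0,\tau_1]$, keep only the linear term and use it $j+1-l$ times. The
exponential in Eq.~(\ref{sol}) adds nonnegative terms. For $j\ge l$, the
coefficient of $y_2^j$ in $a_l$ is therefore at least
\begin{equation}
(2c\tau)^{j-1}\left(\frac c8\right)^{j+1-l}
\frac{(2j+2)!}{(2l)!\,(j+1-l)!}.
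\end{equation}
Since $(2j+2)!/(j+1-l)!\ge(j+1)!$, the radius of convergence is zero. This
proves (D). The divergence occurs at high order in $y_2$ and could not be
seen in Ref.~\cite{m00}, where $y_2$ was kept to first order. It concerns the
untruncated transformation. We make no claim about the convergence of the
series ${\bf y}({\bf h})$, or of the other formal solutions which exist at
rational $D$.

The linearization also applies to other fixed points. By (A) and
Eq.~(\ref{lin}), a measure in ${\cal L}$ is a fixed point if and only if
$|J|^{-2D/(D+2)}F_\mu(J)$ is periodic in $\ln|J|$ with period
$\ln(2/\sqrt c)$. Let $\mu^\star\in{\cal L}$ be a fixed point other than the
HT one, so that $F_{\mu^\star}(J)>0$ for $J\ne0$. For every
$\mu\in{\cal L}$,
\begin{equation}
{\cal T}^n\mu\to\mu^\star\quad\Longleftrightarrow\quad
\lim_{J\to0}F_\mu(J)/F_{\mu^\star}(J)=1 ,
\end{equation}
with convergence as in (B). Indeed, $F_{{\cal T}^n\mu}/F_{\mu^\star}$ at $J$
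equals $F_\mu/F_{\mu^\star}$ at $(c/4)^{n/2}J$. Pointwise convergence of
convex functions is uniform on $[\sqrt c/2,1]$, and (B) gives the
equivalence. Thus the isotherm at small field decides whether a measure lies
on the global stable manifold of $\mu^\star$.

To conclude, on ${\cal L}\cup{\cal B}$ the $n$th RG iterate of $\mu$ is the
unique measure whose function $F$ is $2^nF_\mu((c/4)^{n/2}J)$. In the HT
phase of ${\cal L}$, it is the unique measure with scaling variables
$\lambda_l^ny_l$. In this sense the model is integrable, with no restriction
to a neighborhood of a fixed point. The map back to the measure is continuous
on the image of ${\cal L}$, in the sense of (B), but its expansion diverges
and we have no closed form for it. Whether (A) holds for unbounded measures
without the Lee-Yang property remains open.

\end{document}
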